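\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\us}{u^{\mathrm{ss}}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability for critical conservation laws]{Sharp stability of self-similar solutions to critical scalar conservation laws with rough flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton and Beekie proved that self-similar solutions of $\p_t u+\dv f(u)+\Lambda u=0$ are stable, with the decay rates of the Poisson semigroup, when $f$ is smooth. We determine how these rates depend on the flux. They hold, in a pointwise form, when $f'$ is Dini continuous, and every non-Dini modulus admits a counterexample. If $f$ is piecewise smooth and the largest jump of $f'$ is $2\kappa$, then $L^p$ perturbations decay in $L^\infty$ at the rate $t^{-\alpha n/p}$, where $\alpha=1-\frac2\pi\arctan\kappa$. This exponent is optimal for each such flux in each dimension. An algebraic rate holds for all Lipschitz fluxes. We also find the asymptotic profile of integrable perturbations in the Dini case, and we characterize the domain of attraction of each self-similar solution.
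\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=(-\Delta)^{1/2}$ and $\kappa>0$, and compare the two equations
\[
\p_t u+u\p_xu+\Lambda u=0\qquad\text{and}\qquad \p_t u+\kappa\,\p_x|u|+\Lambda u=0 .
\]
Both are invariant under $u\mapsto u(\lambda x,\lambda t)$, so for both a step function evolves self-similarly. For the first, Albritton and Beekie~\cite{AB} showed that a bounded integrable perturbation of the step is $O(t^{-1})$ in $L^\infty$, just as if there were no transport. We will see that for the second the best decay exponent is
\begin{equation}\label{eq:alpha}
\alpha(\kappa)=1-\frac2\pi\arctan\kappa .
\end{equation}
Thus a single corner in the flux changes the rate of convergence.

We work with the general equation
\begin{equation}\label{eq:cl}
\p_t u+\dv f(u)+\Lambda u=0\qquad\text{in }\R^n\times(0,\infty).
\end{equation}
Throughout, $I$ is a compact interval of positive length, $f\colon I\to\R^n$ is Lipschitz, all initial data are measurable with values in $I$, and solutions of~\eqref{eq:cl} are entropy solutions in the sense of Alibaud~\cite{Alibaud}. If $\us_0$ is homogeneous of degree zero, its solution has the form $\us(x,t)=U(x/t)$. We call $\us_0$ a \emph{Riemann datum} if it is constant on each of two complementary half-spaces. We write $P_t$ for the Poisson kernel and $\PP_tv=P_t*v$.

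To measure the corners of $f$, let
\[
Df(a)=\bigcap_{\eps>0}\overline{\operatorname{conv}}\,\{f'(b): |b-a|<\eps,\ f'(b)\text{ exists}\}
\]
be the Clarke derivative, and put
\[
\kappa=\frac12\sup_{a\in I}\operatorname{diam}Df(a),\qquad \alpha_f=\alpha(\kappa)\in(0,1].
\]
If $f'$ has one-sided limits everywhere, then $Df(a)$ is the segment joining $f'(a-)$ and $f'(a+)$, and $2\kappa$ is the largest jump. We count points as segments. A \emph{modulus} is a concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$.

Our main result is the following.

\begin{theorem}[Pointwise stability]\label{thm:main}
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f'$ has a Dini modulus of continuity, and $\theta=1$;
\item $f$ is $C^{1,\delta}$, $0<\delta\le1$, on each of finitely many closed intervals covering $I$, and $\theta=\alpha_f$;
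\item every $Df(a)$ is a segment, and $0<\theta<\alpha_f$;
\item $f$ is any Lipschitz flux, and $0<\theta<\alpha_f/(n+\alpha_f)$.
\end{enumerate}
Then there is $C=C(n,f,I,\theta)$ such that any two solutions of~\eqref{eq:cl} satisfy
\begin{equation}\label{eq:main}
|u-\tilde u|(x,t)\le C\big(\PP_t|u_0-\tilde u_0|(x)\big)^\theta,\qquad x\in\R^n,\ t>0.
\end{equation}
In case \textup{(a)}, if $u_0\ge\tilde u_0$, then also $(u-\tilde u)(\cdot,t)\ge C^{-1}\PP_t(u_0-\tilde u_0)$.

In particular, for $1\le p\le\theta q\le\infty$ and $u_0-\us_0\in L^p$,
\begin{equation}\label{eq:rates}
\norm{u(\cdot,t)-\us(\cdot,t)}_{L^q}\le C\,t^{\frac nq-\frac{\theta n}p}\norm{u_0-\us_0}_{L^p}^\theta .
\end{equation}
The left side is $o(t^{n/q-\theta n/p})$ as $t\to\infty$ if $1<p<\infty$, or if $p=\infty$ and $u_0-\us_0$ vanishes at infinity.
\end{theorem}

Case (c) includes all Lipschitz fluxes when $n=1$. In any dimension it includes all fluxes whose derivative has one-sided limits, and for $f\in C^1$ it allows every $\theta<1$. The next theorem shows that the Dini condition and the exponent $\alpha_f$ are optimal. Its first part also shows that the endpoint cannot be added in (c).

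\begin{theorem}[Optimality]\label{thm:sharp}
Let $n\ge1$ and $1\le p<\infty$. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega$ is a modulus which is not Dini, $I=[-2,2]$, $f'(a)=\frac12\sgn(a)\,\omega(|a|)e_1$ (so that $f'$ has modulus $\omega$), and $\theta=1$;
\item $f'$ has one-sided limits everywhere and at least one jump, and $\theta>\alpha_f$.
\end{enumerate}
Then there are a Riemann datum $\us_0$ and a datum $u_0$ such that $u_0-\us_0$ belongs to $L^p$ and vanishes at infinity, but
\[
\limsup_{t\to\infty}\,t^{\theta n/p}\norm{u(\cdot,t)-\us(\cdot,t)}_{L^\infty}=\infty .
\]
\end{theorem}

We do not determine the best exponent for those fluxes in dimension $n\geq 2$ which are covered only by (d). When $\theta<1$, we claim optimality of~\eqref{eq:rates} only for $q=\infty$.

For Dini fluxes and $p=1$, the bound~\eqref{eq:rates} can be replaced by an asymptotic formula.

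\begin{theorem}[Asymptotic profile]\label{thm:profile}
Let $f'$ have a Dini modulus, and fix $\us$. There is a unique continuous distributional solution $G$ of
\[
\Lambda G+\dv\big((f'(U)-y)G\big)=0
\]
with $|G|\les P_1$ and $\int G=1$. It satisfies $C^{-1}P_1\le G\le CP_1$. If $u_0-\us_0\in L^1$ has integral $M$, then for $1\le q\le\infty$,
\[
\norm{u(\cdot,t)-\us(\cdot,t)-Mt^{-n}G(\cdot/t)}_{L^q}=o\big(t^{\frac nq-n}\big)\qquad\text{as }t\to\infty.
\]
\end{theorem}

So the little-$o$ improvement of~\eqref{eq:rates} holds at $p=1$ exactly when $M=0$. Finally, convergence without a rate requires no decay of the perturbation.

\begin{theorem}[Domain of attraction]\label{thm:domain}
Let $f$ be Lipschitz. Then $u(t\,\cdot,t)$ converges locally uniformly as $t\to\infty$ if and only if $u_0(\lambda\,\cdot)$ converges weakly-$*$ in $L^\infty$ as $\lambda\to\infty$. In that case the second limit is a homogeneous datum $\us_0$, and the first is its profile $U$.
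\end{theorem}

\subsection*{Comparison with existing literature}\

\textit{Long-time behavior}.
For the critical Burgers equation, convergence to a self-similar solution was proved by Alibaud, Imbert and Karch~\cite{AIK} in the rarefaction case. Iwabuchi~\cite{Iwabuchi} obtained the Poisson kernel as the profile of localized solutions, which corresponds to $\us=0$ in Theorem~\ref{thm:profile}.

The closest work is~\cite{AB}. Its Theorem~1.1 is~\eqref{eq:rates} with $\theta=1$, including the little-$o$ statement, when $f$ is smooth, $\us_0$ is smooth on the sphere, and $u_0-\us_0$ vanishes at infinity. For smooth $f$, the upper bound~\eqref{eq:main} is essentially contained in an argument of H.~Dong recorded in~\cite[Remark~3.2]{AB}. For Lipschitz $f$, \cite[Remark~3.3]{AB} gives convergence without a rate, locally uniformly in $x/t$, and uniformly for one-dimensional BV data. Theorems~\ref{thm:profile} and~\ref{thm:domain} go beyond~\cite{AB} also for smooth fluxes. The recent papers~\cite{PS,DIQ} treat non-integrable data for dissipation of order greater than one. The use of weak-$*$ limits of rescaled data to describe long-time behavior goes back at least to V\'azquez and Zuazua~\cite{VZ}.

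\textit{Regularity theory}.
Global regularity for the critical Burgers equation was proved in~\cite{KNS}. Silvestre~\cite{S1,S2} proved H\"older estimates, with a small exponent, for $\p_t+b\cdot\nabla+\Lambda$ with bounded $b$. To reach the exact exponent we use the moduli of continuity of Kiselev, Nazarov and Volberg~\cite{KNV}, with Kiselev's device~\cite{Kiselev} of a jump at the origin which closes in finite time. See~\cite{MX,Ibdah} for other applications of that method to drift-diffusion equations. Exponents given by the arctangent of a critical drift also occur in the obstacle problem~\cite{FR}. Two-sided kernel bounds for H\"older drifts are due to Xie and Zhang~\cite{XZ}, and Lemma~\ref{lem:dini} below is a Dini counterpart.

\subsection*{Main idea}
As in~\cite{AB}, we regard $v=u-\tilde u$ as a solution of
\begin{equation}\label{eq:cont}
\p_tv+\dv(gv)+\Lambda v=0,
\end{equation}
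where $g=(f(u)-f(\tilde u))/(u-\tilde u)$. The question is how fast the average $\PP_rv$ can grow as $r\to0$. For a Dini drift it does not grow, as one sees by testing with a moving Poisson kernel. At a corner, the worst drift is $-\kappa\sgn(x_1)e_1$, which has the stationary density $|x_1|^{\alpha-1}$, $\alpha=\alpha(\kappa)$. We prove two estimates that match this example:
\begin{enumerate}
\item \emph{H\"older continuity}: solutions of~\eqref{eq:cl} are $C^\alpha$;
\item \emph{limited concentration}: $\PP_rv\les r^{\alpha-1}\PP_1v$.
\end{enumerate}
Together they give $v\les r^\alpha+r^{\alpha-1}\PP_1v$, and $r=\PP_1v$ yields~\eqref{eq:main}. Both estimates come from one barrier for odd functions on a half-space. For the second we integrate $v$ in the direction of the jump of $f'$. The other components of the drift obstruct this integration. We turn them into an integrable forcing by mollifying $v$ at a scale which shrinks slightly faster than the remaining time.

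\section{Preliminaries}

Constants in the notation $C$, $c$, $\les$, $\approx$ may depend on $n$, $f$, $I$ and the fixed parameters of the statement at hand. We have
\[
P_r(x)=\frac{c_nr}{(r^2+|x|^2)^{(n+1)/2}},\qquad \Lambda\psi(x)=c_n\,\mathrm{p.v.}\!\int\frac{\psi(x)-\psi(y)}{|x-y|^{n+1}}\,dy,\qquad \p_rP_r=-\Lambda P_r,
\]
and
\begin{equation}\label{eq:kernel}
|\nabla^jP_r|\les_j\frac{P_r}{(r+|x|)^j},\qquad|\Lambda P_r|\les\frac{P_r}r,\qquad rP_1\le P_r\le r^{-n}P_1\quad\text{if }r\le1.
\end{equation}

We use the following known facts. Entropy solutions of~\eqref{eq:cl} exist, are unique, belong to $C([0,\infty);L^1_{\rm loc})$, and solve the equation in distributions~\cite{Alibaud}. They define a semigroup $S_t$ and obey the comparison principle (see also~\cite{EJ}), so they take values in $I$. If $f$ is smooth, they are bounded in $C^{2,\beta}(\R^n)$ for some $\beta>0$, locally uniformly in $t>0$, and hence are classical~\cite[Proposition~2.4]{AB}.

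By a solution of~\eqref{eq:cont} on a time interval $J$ we mean a bounded distributional solution $v\in C(J;L^1_{\rm loc})$, for some drift with $|g|\le L$. Here $L>0$ is a fixed bound, at least the Lipschitz constant of $f$. Cutting off at infinity shows that
\begin{equation}\label{eq:test}
\frac d{dt}\int v\psi\,dx=\int v\,(\p_t\psi+g\cdot\nabla\psi-\Lambda\psi)\,dx
\end{equation}
for smooth $\psi$ which are integrable in $x$ together with their derivatives, locally uniformly in $t$.

\begin{lemma}[Comparison of averages]\label{lem:avg}
Let $v$ solve~\eqref{eq:cont} on $J$. Then
\begin{equation}\label{eq:avg0}
|\p_t\PP_rv|+|\p_r\PP_rv|+|\nabla\PP_rv|\les r^{-1}\PP_r|v|.
\end{equation}
If $v\ge0$, then
\begin{align}
\PP_rv(x,t)&\approx\PP_Rv(y,s)&&\text{if }r\approx R\text{ and }|x-y|+|t-s|\les r,\label{eq:avg1}\\
\PP_rv(x,t)&\approx r^{-n}\int_{B_r(x)}v(y,t)\,dy&&\text{if }[t-r,t]\subset J.\label{eq:avg2}
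\end{align}
\end{lemma}

\begin{proof}
Estimate~\eqref{eq:avg0} follows from~\eqref{eq:kernel} and~\eqref{eq:test}, and integrating it gives~\eqref{eq:avg1}. In~\eqref{eq:avg2} only the inequality $\les$ needs proof, and we may take $r=1$, $x=0$. Fix a nonzero $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$, and let $H=-\Lambda\varphi-L|\nabla\varphi|$. Where $\varphi=0$, we have $\nabla\varphi=0$ and hence $H\ge2cP_1$. So $\{H\le cP_1\}$ is a compact subset of $\{\varphi>0\}$, and $H\ge cP_1-C\varphi$ everywhere. By~\eqref{eq:test},
\[
\frac d{ds}\int v\varphi\,dx\ge c\,\PP_1v(0,s)-C\int v\varphi\,dx .
\]
Integrate over $[t-1,t]$ and use~\eqref{eq:avg1}.
\end{proof}

Write $x=(x_1,x')$ and $x^*=(-x_1,x')$. The words odd and even refer to this reflection.

\begin{lemma}[Maximum principle for odd functions]\label{lem:odd}
Let $W$ be bounded and odd, and let $\zeta\ge0$ be smooth and even with $\zeta\les\langle x\rangle^{1/2}$. Suppose that $W-\zeta$ attains a nonnegative maximum over $\{x_1>0\}$ at a point $x$ near which $W$ is $C^2$. Then $\Lambda W(x)\ge\Lambda\zeta(x)$.
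\end{lemma}

\begin{proof}
Let $m$ be the maximum and $Z(y)=W(y)-\sgn(y_1)(\zeta(y)+m)$. Then $Z$ is odd, $Z\le0$ for $y_1>0$, and $Z(x)=0$. Thus
\[
\Lambda Z(x)=-c_n\int_{y_1>0}Z(y)\big(|x-y|^{-n-1}-|x-y^*|^{-n-1}\big)\,dy\ge0.
\]
Also $\sgn(y_1)(\zeta+m)\le\zeta+m$, with equality near $x$. Hence $\Lambda(W-Z)(x)\ge\Lambda\zeta(x)$.
\end{proof}

On functions of $s=x_1$ alone, $\Lambda$ acts as the one-dimensional operator. For $s>0$ and $0<\beta<1$,
\begin{equation}\label{eq:powers}
\Lambda\big(\sgn(s)|s|^\beta\big)=\beta\cot\Big(\frac{\pi\beta}2\Big)s^{\beta-1},\qquad\Lambda(\sgn s)=\frac2{\pi s}.
\end{equation}
Indeed, in polar coordinates the harmonic extensions are $r^\beta\sin(\beta(\frac\pi2-\vartheta))/\sin\frac{\pi\beta}2$ and $1-2\vartheta/\pi$. The exponent~\eqref{eq:alpha} is characterized by $\cot(\pi\alpha(k)/2)=k$.

\begin{lemma}[Barrier]\label{lem:barrier}
Let $k>0$, $N\ge0$ and $0<\mu<1$. There are $s_1\in(0,1)$ and a bounded, continuous, nondecreasing function $\phi$ on $[0,\infty)$, smooth on $(0,s_1)$, with $0<\phi(s)\le s^{\alpha(k)}$ for $s>0$, such that $\Phi(s,t)=\sgn(s)(\phi(|s|)+|t|)$ satisfies
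\[
\Lambda\Phi-(k+Ns^\mu+N|t|^\mu)\,\p_s\Phi\ge2\qquad\text{for }0<s<s_1,\ t\in\R.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(k)$ and fix $\alpha<\beta<\min\{1,\alpha(1+\mu)\}$. Set $\phi(s)=s^\alpha-s^\beta$ on an interval $[0,s_0]$ where this function increases, and $\phi=\phi(s_0)$ beyond it. The truncation changes $\Lambda\Phi$ by a bounded amount on $(0,s_0/2)$. There, by~\eqref{eq:powers},
\[
\Lambda\Phi-k\p_s\Phi\ge\beta\Big(k-\cot\frac{\pi\beta}2\Big)s^{\beta-1}-C+\frac{2|t|}{\pi s},
\]
and the first coefficient is positive. By Young's inequality,
\[
N(s^\mu+|t|^\mu)\p_s\Phi\le Ns^{\alpha+\mu-1}+\frac{2|t|}{\pi s}+Cs^{\frac\alpha{1-\mu}-1}.
\]
Since $\beta<\min\{1,\alpha+\mu,\alpha/(1-\mu)\}$, the term $s^{\beta-1}$ dominates as $s\to0$.
\end{proof}

For a bounded function $w$, put
\[
\mathcal D(w)=\iint P_1(x)\frac{|w(x)-w(y)|^2}{|x-y|^{n+1}}\,dx\,dy .
\]

\begin{proposition}[Regularity]\label{pro:reg}
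Suppose that $k>0$, $0<\delta\le1$, and
\begin{equation}\label{eq:osc}
|f'(a)-f'(b)|\le2k+N|a-b|^\delta\qquad\text{for a.e. }a,b\in I.
\end{equation}
Then every solution of~\eqref{eq:cl} satisfies
\[
|u(x,t)-u(y,s)|\les\Big(\frac{|x-y|+|t-s|}{\min\{s,t\}}\Big)^{\alpha(k)}\qquad\text{and}\qquad\int_0^1\mathcal D(u(\cdot,t))\,dt\les1 .
\]
\end{proposition}

Note that~\eqref{eq:osc} always holds with $k=L$ and $N=0$.

\begin{proof}
In the first two steps $f$ is smooth, but the constants depend on $f$ only through $L,k,N,\delta$.

\textit{Step 1. A two-point estimate}.
Shift the initial time to $-2$ and let $b=f'(u)$. Suppose that for some $N'\geq 0$ and $\mu\in(0,1)$,
\begin{equation}\label{eq:bosc}
|b(x,t)-b(y,t)|\le2k+N'|x-y|^\mu,\qquad-1\le t\le0.
\end{equation}
Take the barrier for $(k,N',\mu)$, and let $A=|I|/\phi(s_1)\ge|I|$. We claim that for small $\eps>0$,
\[
u(x,t)-u(y,t)-2A\big(\phi(|x-y|/2)+|t|\big)-\eps\langle x\rangle^{1/2}-\eps\langle y\rangle^{1/2}\le0,\qquad-1\le t\le0.
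\]
Otherwise the left side has a positive maximum, at which $t>-1$ and $0<s:=|x-y|/2<s_1$. Choose coordinates with $x=se_1$ and $y=x^*$, and let $W(z,t)=u(z,t)-u(z^*,t)$. At the maximum, $\p_tW(x,t)\ge-2A$, and both $\nabla u(x,t)$ and $\nabla u(y,t)$ equal $A\phi'(s)e_1+O(\eps)$. Apply Lemma~\ref{lem:odd} to $W-2A\Phi$, with $\zeta(z)$ the sum of the penalty terms at $z$ and $z^*$. It gives $\Lambda W(x,t)\ge2A\Lambda\Phi(s,t)-C\eps$. Subtracting the equations at $x$ and $y$, we find
\[
0\ge-2A+2A\big(\Lambda\Phi-(k+N's^\mu)\p_s\Phi\big)-C\eps\ge2A-C\eps,
\]
a contradiction. Letting $\eps\to0$ gives $[u(\cdot,0)]_{C^{\alpha(k)}}\les1$.

\textit{Step 2. The estimates for smooth $f$}.
First use Step~1 with $k=L$ and $N'=0$. After scaling, this bounds $[u(\cdot,t)]_{C^{\alpha(L)}}$ for $-1\le t\le0$. Now~\eqref{eq:osc} gives~\eqref{eq:bosc} with the given $k$ and $\mu=\delta\alpha(L)$. Returning to the original time variable and scaling again, we get $[u(\cdot,t)]_{C^\alpha}\les t^{-\alpha}$, where $\alpha=\alpha(k)<1$. Therefore $|u-\PP_ru|\les(r/t)^\alpha$. Since $\nabla P_r$ and $\Lambda P_r$ have mean zero, the equation also gives $|\p_t\PP_ru|\les r^{-1}(r/t)^\alpha$. Taking $r=|t-s|$ proves the estimate in time.

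For the second assertion, let $q'(a)=af'(a)$ and integrate the identity
\[
(\p_t+\Lambda)\frac{u^2}2+\dv q(u)+\frac{c_n}2\int\frac{|u(x,t)-u(y,t)|^2}{|x-y|^{n+1}}\,dy=0
\]
against $P_1(x)\,dx\,dt$.

\textit{Step 3. Approximation}.
For general $f$, extend $f'$ by even reflection at the endpoints of $I$ and mollify. This preserves~\eqref{eq:osc} and the bound $L$. A subsequence of the solutions with the mollified fluxes and datum $u_0$ converges locally uniformly for $t>0$. The entropy inequalities pass to the limit, so the limit is $u$. Both estimates persist, the second by Fatou's lemma.
\end{proof}

\section{Proof of main results}

\subsection*{Proof of Theorem~\ref{thm:main}}
We need three estimates for the linear equation~\eqref{eq:cont}.

\begin{lemma}[Dini drift]\label{lem:dini}
Let $v$ be a continuous solution of~\eqref{eq:cont} on $[-1,0]$. Suppose that $|g(x,t)-\xi|\le\varpi(|x|+|t|)$, where $|\xi|\le L$ and $\varpi$ is a Dini modulus. Then
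\begin{equation}\label{eq:approx}
|v(0,0)-\PP_rv(-r\xi,-r)|\les\norm v_{L^\infty}\int_0^r\varpi(s)\frac{ds}s,\qquad0<r\le1.
\end{equation}
If $v\ge0$, then $v(0,0)\approx\PP_1v(0,-1)$.
\end{lemma}

\begin{proof}
Let $E(r)=\PP_rv(-r\xi,-r)$, so that $E(0+)=v(0,0)$. By~\eqref{eq:test} with $\psi=P_{|t|}(x-t\xi)$,
\[
-E'(r)=\int v(x,-r)\,\big(g(x,-r)-\xi\big)\cdot\nabla P_r(x+r\xi)\,dx .
\]
We have $r+|x+r\xi|\approx r+|x|$, and $\varpi(s)/s$ is nonincreasing. Hence~\eqref{eq:kernel} gives
\[
|E'(r)|\les\frac{\varpi(r)}r\,\PP_r|v|(-r\xi,-r).
\]
This proves~\eqref{eq:approx}. If $v\ge0$, the last factor is $E(r)$, and we conclude by Gr\"onwall's lemma and~\eqref{eq:avg1}.
\end{proof}

Below, a function of $(x,t)$ is called \emph{regular} if it and all its spatial derivatives are bounded and continuous.

\begin{lemma}[Drift in one direction]\label{lem:model}
Let $k>0$, $0<\mu<1$ and $0<\rho\le r\le1$. Suppose that $w\ge0$ and $b$ are regular on $\R^n\times[-r,-\rho]$, and
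\begin{equation}\label{eq:model}
\p_tw+\p_1(bw)+\Lambda w=0,\qquad|b|\le k+2k|t|^\mu.
\end{equation}
Then
\[
\PP_\rho w(0,-\rho)\le C(n,k,\mu)\,(r/\rho)^{1-\alpha(k)}\,\PP_rw(0,-r).
\]
\end{lemma}

\begin{proof}
Rescaling to $r=1$ preserves the bound on $b$. By~\eqref{eq:avg1} we may assume $\rho<1/2$. Normalize $\PP_1w(0,-1)=1$, so that $\PP_1w(0,t)\les1$ for all $t$.

\textit{Step 1. Integrals along lines}.
Let $E(x,t)=\int_\R e^{-|z|}w(x+ze_1,t)\,dz$. Integration by parts gives $\p_tE+\Lambda E\le3kE$, so $E(\cdot,t)\les\PP_{1+t}E(\cdot,-1)$. Since $P_1(x+y)\les\langle y\rangle^{n+1}P_1(x)$, we obtain for $t\ge-1/2$ and $|x|\le4$ that
\[
E(x,t)\les\int_\R e^{-|z|}\,\PP_1w(x+ze_1,-1)\,dz\les1.
\]

\textit{Step 2. Comparison with the barrier}.
Fix $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. Define the odd function
\[
\Omega(x,t)=\int_{-x_1}^{x_1}(\chi w)(z,x',t)\,dz .
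\]
In $B_2$, the function $\chi w$ solves~\eqref{eq:model} with right side $-\Lambda((1-\chi)w)$, which lies between $0$ and $C\PP_1w(0,t)$. Integrating from $x^*$ to $x$, we get for $x\in B_2$ with $x_1>0$,
\begin{equation}\label{eq:Omega}
0\le\p_t\Omega+\Lambda\Omega+(bw)(x,t)-(bw)(x^*,t)\le C\PP_1w(0,t).
\end{equation}
At such points $\p_1\Omega=w(x,t)+w(x^*,t)$. Thus, for $t\geq-1/2$ and some $C_1$, we have $|\Omega|\le C_1$ everywhere by Step~1, and
\begin{equation}\label{eq:Omega2}
\p_t\Omega+\Lambda\Omega-(k+2k|t|^\mu)\p_1\Omega\le C_1\qquad\text{in }B_2\cap\{x_1>0\}.
\end{equation}
Take the barrier for $(k,2k,\mu)$. Take also a smooth $\zeta(x')\ge0$ which equals $0$ for $|x'|\le1/2$ and $C_1$ for $|x'|\ge1$; if $n=1$, let $\zeta=0$. Choose
\[
A>\max\{2C_1,\ C_1/\phi(s_1),\ C_1+\norm{\Lambda\zeta}_{L^\infty}\}.
\]
If $\Omega-A\Phi-\zeta$ were positive somewhere in $\{x_1>0\}\times[-1/2,-\rho]$, it would attain its maximum at a point with $0<x_1<s_1$, $|x'|<1$ and $t>-1/2$. There $\p_t\Omega\ge-A$ and $\p_1\Omega=A\p_s\Phi$, while $\Lambda\Omega\ge A\Lambda\Phi+\Lambda\zeta$ by Lemma~\ref{lem:odd}. The left side of~\eqref{eq:Omega2} would then be at least $A-\norm{\Lambda\zeta}_{L^\infty}>C_1$.

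Consequently $\Omega(\rho,x',-\rho)\le2A\rho^{\alpha(k)}$ for $|x'|\le\rho$. So $\int_{B_\rho}w(x,-\rho)\,dx\les\rho^{n-1+\alpha(k)}$, and~\eqref{eq:avg2} finishes the proof.
\end{proof}

\begin{proposition}[Drift near a segment]\label{pro:segment}
Let $k>0$, $0\le\eta\le1$, $0<\mu<1/2$ and $0<\rho\le1$. Let $v\ge0$ solve~\eqref{eq:cont} on $[-3,0]$, with $v$ and $gv$ continuous. Suppose that $K\subset\overline B_L$ is a segment of length at most $2k/(1+\eta)$, and
\[
\dist(g(x,t),K)\le\eta^2+N(|x|+|t|)^{2\mu}\qquad\text{for }t\le-\rho.
\]
Then
\[
\PP_\rho v(0,0)\le C\rho^{\alpha(k)-1-C_0\eta}\,\PP_1v(0,0),
\]
where $C=C(n,L,k,\mu,N)$, and $C_0=C_0(n,L,k,\mu)$ does not depend on $N$ or $\eta$.
\end{proposition}

\begin{proof}
In this proof, dependence on $N$ is shown by a subscript. Let $\gamma=1-\alpha(k)$ and $Q(r)=\PP_rv(0,0)$. We may assume $Q(1)>0$, and then all averages of $v$ are positive by~\eqref{eq:avg1}. After a Galilean transformation and a rotation, $K=[-\ell,\ell]e_1$ with $(1+\eta)\ell\le k$. This changes $L$ and $N$ by bounded factors. Write $g=g^\parallel e_1+g^\perp$, where $g^\parallel e_1$ is the point of $K$ nearest to $g$. Then $g^\parallel v$ is continuous, and $|g^\perp|=\dist(g,K)\le|g|$.

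\textit{Step 1. Mollification at a shrinking scale}.
For $\rho\le r\le1$, put
\[
\sigma=\sigma(r)=\eta r+r^{1+\mu},\qquad w(\cdot,-r)=\PP_\sigma v(\cdot,-r-\sigma).
\]
By~\eqref{eq:avg1}, $\PP_rw(0,-r)\approx Q(r)$. The chain rule gives
\[
\p_tw=\sigma'\Lambda w-(1+\sigma')\big(\Lambda w+\dv\PP_\sigma(gv)\big).
\]
Here and in the rest of this step, $g$ and $v$ are evaluated at time $-r-\sigma$. Therefore
\[
\p_tw+\p_1(bw)+\Lambda w=F,\qquad b=(1+\sigma')\frac{\PP_\sigma(g^\parallel v)}{\PP_\sigma v},\qquad F=-(1+\sigma')\dv\PP_\sigma(g^\perp v).
\]
By~\eqref{eq:kernel}, the functions $w,b,F$ are regular on $\R^n\times[-1,-\rho]$. Moreover,
\[
|b|\le(1+\eta+2r^\mu)\ell\le k+2kr^\mu,\qquad|F|\le\overline F:=C\sigma^{-1}\PP_\sigma(|g^\perp|v).
\]
Since $b$ is regular, the Cauchy problem for~\eqref{eq:model} is well posed among regular functions and preserves positivity, for instance by the Feynman--Kac formula. Write Duhamel's formula for $w$, replace $F$ by $\overline F$, and apply Lemma~\ref{lem:model} to each term. For $\rho\le s\le1$, this gives
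\begin{equation}\label{eq:duhamel}
s^\gamma Q(s)\les Q(1)+\int_s^1r^\gamma\,\PP_r\overline F(0,-r)\,dr .
\end{equation}

\textit{Step 2. The forcing term}.
Since $P_{r+\sigma}\approx P_r$,
\[
\PP_r\overline F(0,-r)\les\frac1\sigma\int P_r(x)\big(\eta^2+C_N\min\{1,|x|+r\}^{2\mu}\big)v(x,-r-\sigma)\,dx .
\]
Given $x$, let $R=2^jr$, with $j\geq0$ an integer, be as large as possible subject to $R\le\min\{1,|x|+r\}$. Then $P_r(x)\les2^{-j}P_R(x)$. It follows that
\[
P_r(x)\min\{1,|x|+r\}^{2\mu}\les r^{2\mu}\sum_{j\ge0,\ 2^jr\le1}2^{-j(1-2\mu)}P_{2^jr}(x).
\]
Now use~\eqref{eq:avg1}, together with $\eta^2/\sigma\le\eta/r$ and $r^{2\mu}/\sigma\le r^{\mu-1}$. We obtain
\[
\PP_r\overline F(0,-r)\les\Big(\frac\eta r+C_Nr^{\mu-1}\Big)\sup_{r\le R\le1}Q(R).
\]
By~\eqref{eq:duhamel}, the function $Y(s)=\sup_{s\le R\le1}R^\gamma Q(R)$ satisfies
\[
Y(s)\le CQ(1)+\int_s^1\Big(\frac{C_0\eta}r+C_Nr^{\mu-1}\Big)Y(r)\,dr .
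\]
Gr\"onwall's lemma gives $Y(\rho)\le C_N\rho^{-C_0\eta}Q(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both solutions lie between those with data $\min\{u_0,\tilde u_0\}$ and $\max\{u_0,\tilde u_0\}$. So we may assume $v=u-\tilde u\ge0$. By translation and scaling, we may take the initial time to be $-4$ and estimate $v(0,0)$ in terms of
\[
\eps:=\PP_4v(0,-4)\approx\PP_1v(0,-1)\approx\PP_1v(0,0).
\]

\textit{Step 1. Case \textup{(a)}}.
Take $g=\int_0^1f'(\tilde u+sv)\,ds$, and let $\omega$ be the modulus of $f'$. By Proposition~\ref{pro:reg}, Lemma~\ref{lem:dini} applies with $\xi=g(0,0)$ and the Dini modulus $\varpi(r)=\omega(Cr^{\alpha(L)})$. Hence $v(0,0)\approx\eps$, which proves both bounds. This also covers (b) when $\kappa=0$.

\textit{Step 2. Local structure of the flux}.
Given $\eps'>0$, each $a_0\in I$ has a neighborhood on which $f'$ stays within $\eps'$ of $Df(a_0)$. Take a Lebesgue number for this cover, and use $|f'|\le L$ for pairs of points which are farther apart. This shows that~\eqref{eq:osc} holds for every $k>\kappa$, with $\delta=1$ and some $N$. In case (c) it shows more. For every $\eta>0$ there is $N$ such that each $a\in I$ has a segment $K_a$, of length at most $2\kappa$, with
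\begin{equation}\label{eq:flat}
\dist(f'(b),K_a)\le\eta^2+N|a-b|^\delta\qquad\text{for a.e. }b\in I.
\end{equation}
In case (b) with $\kappa>0$, \eqref{eq:osc} and~\eqref{eq:flat} hold with $k=\kappa$ and $\eta=0$. To see this, take $K_a=Df(a)$ if $a$ is a corner. Otherwise let $a_0$ be a nearest corner, and take $K_a=Df(a_0)+f'(a)-f'(a_0\pm)$, with the sign of $a-a_0$. After enlarging $L$, all these segments lie in $\overline B_L$.

\textit{Step 3. Cases \textup{(b)--(d)}}.
Let $k=\kappa$ in case (b), and $k>\kappa$ otherwise. Put $\alpha=\alpha(k)$. By Proposition~\ref{pro:reg}, there is a constant $H\ge|I|$ which bounds the $C^\alpha$ seminorms of $u,\tilde u,v$ on $\R^n\times[-3,0]$. Assume $v(0,0)>0$, and define $\rho\in(0,1)$ by $v(0,0)=2H\rho^\alpha$. Then $v(\cdot,0)\ge H\rho^\alpha$ on $B_\rho$, so
\begin{equation}\label{eq:rho}
\rho^\alpha\les\PP_\rho v(0,0).
\end{equation}
By~\eqref{eq:kernel}, the right side is at most $C\rho^{-n}\eps$. Hence $v(0,0)\les\eps^{\alpha/(n+\alpha)}$. Since $\eps\le|I|$, taking $k$ close to $\kappa$ proves (d).

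In case (b), let $\eta=0$. In case (c), let $\eta\in(0,1]$ satisfy $(1+\eta)\kappa\le k$. Put $a=\tilde u(0,0)$. Where $v>0$, the vector $g(x,t)$ is the average of $f'$ over an interval whose points lie within $C(|x|+|t|+\rho)^\alpha$ of $a$. Where $v=0$, we choose $g\in K_a$. By~\eqref{eq:flat} and the convexity of $\dist(\cdot,K_a)$, Proposition~\ref{pro:segment} applies with $2\mu=\alpha\delta$. Together with~\eqref{eq:rho} it gives $\rho^{1+C_0\eta}\les\eps$, that is,
\[
v(0,0)\les\eps^{\alpha/(1+C_0\eta)}.
\]
This proves (b). For (c), first choose $k$ with $\alpha(k)>\theta$, and then choose $\eta$ small.

\textit{Step 4. The rates}.
By~\eqref{eq:main}, $\norm{(u-\us)(\cdot,t)}_{L^q}\les\norm{\PP_t|u_0-\us_0|}_{L^{\theta q}}^\theta$. Young's inequality gives~\eqref{eq:rates}. For the last assertion, approximate $|u_0-\us_0|$ in $L^p$ by integrable functions, whose Poisson integrals decay faster.
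\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}
The following lemma is a converse to Lemma~\ref{lem:model}.

\begin{lemma}[Concentration by an inward drift]\label{lem:lower}
Let $n=1$, $0<\beta<1$, $k>\cot(\pi\beta/2)$ and $r>0$. Let $v\ge0$ solve~\eqref{eq:cont} on $[0,1]$, with $v$ and $gv$ continuous for $t>0$. Suppose that $-\sgn(x)gv\ge kv$ for $|x|\ge r$. Then, with $c=c(L,k,\beta)>0$,
\[
\int_{-s}^sv(x,1)\,dx\ge c\,(s^\beta-r^\beta)\,\PP_1v(0,0),\qquad0<s\le1.
\]
\end{lemma}

\begin{proof}
Convolving $v$ and $gv$ in $x$ with a compactly supported mollifier preserves the hypotheses, up to an arbitrarily small increase of $r$. So we may assume that both are regular for $t\geq1/2$. Normalize $\PP_1v(0,0)=1$, and define $\Omega(s,t)$ from $v$ as in Lemma~\ref{lem:model}. The first inequality in~\eqref{eq:Omega} gives $(\p_t+\Lambda-k\p_s)\Omega\ge0$ for $r<s<2$. Let
\[
\Psi(s,t)=\sgn(s)\big(\min\{|s|,1\}^\beta-r^\beta-2(1-t)\big),\qquad\tfrac12\le t\le1.
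\]
By~\eqref{eq:powers}, there is $s_2\in(0,1/2)$, independent of $r$, such that
\[
(\p_t+\Lambda-k\p_s)\Psi\le C-\beta\Big(k-\cot\frac{\pi\beta}2\Big)s^{\beta-1}<0\qquad\text{for }0<s<s_2.
\]
By Lemma~\ref{lem:avg}, $\Omega\ge c\ge c\Psi$ for $s\ge s_2$ and $t\ge1/2$. For $s>0$ we also have $\Psi\le0\le\Omega$ if $s\le r$ or $t=1/2$. So a positive maximum of $c\Psi-\Omega$ over $(0,\infty)\times[1/2,1]$ would have $r<s<s_2$ and $t>1/2$. By Lemma~\ref{lem:odd}, $(\p_t+\Lambda-k\p_s)(c\Psi-\Omega)\ge0$ there, a contradiction. Thus $\Omega(s,1)\ge c\Psi(s,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Given a perturbation $v_0$ such that $\us_0+v_0$ takes values in $I$, write $v(\cdot,t)=S_t(\us_0+v_0)-\us(\cdot,t)$.

\textit{Step 1. Reduction to time one}.
It suffices to find a Riemann datum and compactly supported perturbations $v_{0,j}\ge0$ with
\begin{equation}\label{eq:fail}
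\norm{v_{0,j}}_{L^p}+\norm{v_{0,j}}_{L^\infty}\to0,\qquad\frac{\norm{v_j(\cdot,1)}_{L^\infty}}{\norm{v_{0,j}}_{L^p}^\theta}\to\infty.
\end{equation}
Indeed, pass to a subsequence for which $\norm{v_{0,j}}_{L^p}\le4^{-j}$ and the quotient is at least $j2^{j\theta}$. Define $t_j\to\infty$ by $t_j^{n/p}\norm{v_{0,j}}_{L^p}=2^{-j}$, and let $v_0=\sup_jv_{0,j}(\cdot/t_j)$. Then $v_0$ belongs to $L^p$ and vanishes at infinity. By comparison and scaling, $t_j^{\theta n/p}\norm{v(\cdot,t_j)}_{L^\infty}\ge j$.

In both cases below, $\us_0$ is a decreasing step function of $x_1$, and $U(0)=0$. By uniqueness and comparison, $\us$ is a nonincreasing function of $x_1$ alone at each time. It solves the one-dimensional equation with flux $f_1=f\cdot e_1$. The quotients
\[
z_h(x_1,t)=\frac{\us(x_1-h,t)-\us(x_1+h,t)}{2h}\ge0,\qquad0<h<1,
\]
solve~\eqref{eq:cont} in dimension one, with $\PP_1z_h(0,0)\approx1$. For $0<s\le1$, continuity of $U$ and Lemma~\ref{lem:avg} give
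\begin{equation}\label{eq:quot}
-U(s)=\lim_{h\to0}\int_0^sz_h(\cdot,1),\qquad\int_0^sz_h(\cdot,1)\approx s\,\PP_sz_h(0,1)\approx\int_{-s}^sz_h(\cdot,1).
\end{equation}

\textit{Step 2. Case \textup{(i)}}.
Take $\us_0=-\sgn x_1$. Since $f$ is even, $U$ is odd. By~\eqref{eq:quot} and $P_s\ge sP_1$, we have $-U(s)\ge cs^2$ on $(0,1]$.

Let $v_0=\eps\mathbf 1_{B_1}$ with $0<\eps<1$, and let $g=\int_0^1f'(\us+sv)\,ds$. Theorem~\ref{thm:main} shows that $v\to0$ uniformly as $\eps\to0$, and so $g\to f'(\us)$ uniformly. By~\eqref{eq:test}, the function $E(r)=\PP_rv(0,1-r)$ satisfies
\[
-E'(r)=\int(vg)(x,1-r)\cdot\nabla P_r(x)\,dx .
\]
Now $f'(\us)\cdot\nabla P_r\ge0$ everywhere. On $B_r(2re_1)$ this quantity is at least $c\,\omega(cr^2)r^{-n-1}$. By Lemma~\ref{lem:avg} and~\eqref{eq:kernel},
\[
-E'(r)\ge\big(c\,\omega(cr^2)-C\norm{g-f'(\us)}_{L^\infty}\big)\frac{E(r)}r,\qquad0<r\le\tfrac12.
\]
Also $E(1/2)\gtrsim\eps$ and $E(r)\les\norm{v(\cdot,1)}_{L^\infty}$, by~\eqref{eq:avg1}. Hence, for every $r\in(0,1/2)$,
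\[
\liminf_{\eps\to0}\frac{\norm{v(\cdot,1)}_{L^\infty}}\eps\ge c\exp\Big(c\int_r^{1/2}\omega(cs^2)\frac{ds}s\Big).
\]
The right side diverges as $r\to0$, which proves~\eqref{eq:fail}.

\textit{Step 3. Case \textup{(ii)}: the profile}.
The largest jump of $f'$ is attained at an interior point of $I$. After adding a constant to $u$ and making Galilean and orthogonal changes of variables, $f'(0\pm)=\pm\kappa e_1$. Choose $\nu>0$ with $\theta(1-n\nu)>\alpha_f$, and then $\beta$ and $k$ with
\[
\alpha_f<\beta<\min\{1,\ \theta(1-n\nu),\ (1+\nu)\alpha_f\},\qquad\cot(\pi\beta/2)<k<\kappa.
\]
Fix $m>0$ such that $[-2m,2m]\subset I$ and $\sgn(a)f_1'(a)\ge k$ a.e.\ on this interval. Consider the data $\us_0=a-\frac m2\sgn x_1$ for $|a|\le m/2$. The value $U(0)$ depends continuously on $a$, by Theorem~\ref{thm:main}. It is nonpositive for $a=-m/2$ and nonnegative for $a=m/2$. Fix $a$ with $U(0)=0$.

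Then $\us\ge0$ for $x_1\le0$ and $\us\le0$ for $x_1\ge0$. So Lemma~\ref{lem:lower} applies to $z_h$ with $r=h$, and~\eqref{eq:quot} gives
\begin{equation}\label{eq:cusp}
-U(s)\ge c_1s^\beta,\qquad0<s\le1.
\end{equation}

\textit{Step 4. Case \textup{(ii)}: the perturbation}.
First take $v_0\equiv\eps\in(0,m]$. Then $v$ is a function of $x_1/t$, and $A=\sup v>0$ tends to zero with $\eps$. Define $r$ by $c_1r^\beta=A$, and let $\eps$ be so small that $2r\le1$. For $0<t\le1$, both $\us$ and $\us+v$ are nonnegative where $x_1\le0$. By~\eqref{eq:cusp}, both are nonpositive where $x_1\ge r$. Lemma~\ref{lem:lower} with $s=2r$ therefore gives
\[
4rA\gtrsim\eps r^\beta\approx\eps A .
\]
Thus $r\gtrsim\eps$, and $A\gtrsim\eps^\beta$.

It remains to localize. Choose $y\in\R^n$ with $v(y,1)\ge A/2$, and let $\hat v_0=\eps\mathbf 1_{B_R(y)}$ with $R=\eps^{-\nu}$. Pick $\theta_0<\alpha_f$ with $(1+\nu)\theta_0>\beta$. By Theorem~\ref{thm:main}(c),
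\[
|v-\hat v|(y,1)\les(\eps/R)^{\theta_0}=o(\eps^\beta).
\]
So $\norm{\hat v(\cdot,1)}_{L^\infty}\gtrsim\eps^\beta$ for small $\eps$, while $\norm{\hat v_0}_{L^p}^\theta\les\eps^{\theta(1-n\nu)}=o(\eps^\beta)$. This proves~\eqref{eq:fail}.
\end{proof}

Since $\beta$ in~\eqref{eq:cusp} can be arbitrarily close to $\alpha_f$, the H\"older exponent in Proposition~\ref{pro:reg} is optimal as well.

\subsection*{Asymptotic profile and domain of attraction}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\mathcal W$ be the vector space of continuous solutions of
\[
\p_tw+\dv(f'(\us)w)+\Lambda w=0\qquad\text{in }\R^n\times(0,\infty)
\]
with $|w(\cdot,t)|\le C_wP_t$ for all $t>0$. Solutions of~\eqref{eq:cont} which are bounded in $L^1$ have constant integral, as one sees from~\eqref{eq:test} with $\psi=\chi(x/R)$ and $R\to\infty$. Let $M(w)$ denote this integral.

\textit{Step 1. Compactness}.
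Let $v=u-\us$ and $v_\lambda(x,t)=\lambda^nv(\lambda x,\lambda t)$. By Theorem~\ref{thm:main}(a),
\begin{equation}\label{eq:major}
|v_\lambda(\cdot,t)|\le C\PP_t|v_\lambda(\cdot,0)|.
\end{equation}
The right side is at most $Ct^{-n}\norm{v(\cdot,0)}_{L^1}$. As $\lambda\to\infty$, it converges in $L^1\cap L^\infty$ to $C\norm{v(\cdot,0)}_{L^1}P_t$. The drifts
\[
g_\lambda=\int_0^1f'(\us+s\lambda^{-n}v_\lambda)\,ds
\]
therefore converge to $f'(\us)$ uniformly on $\{t\ge t_0\}$, for each $t_0>0$. They are equicontinuous there by Proposition~\ref{pro:reg}. For fixed $r\le t_0/4$, the functions
\[
(x,t)\mapsto\PP_rv_\lambda(x-rg_\lambda(x,t),t-r)
\]
are then equicontinuous on $\{t\ge t_0\}$, by~\eqref{eq:avg0}. By~\eqref{eq:approx} and scaling, they converge to $v_\lambda$ as $r\to0$, uniformly in $x$, $t\ge t_0$ and $\lambda$. So the $v_\lambda$ are equicontinuous.

Every sequence $\lambda\to\infty$ thus has a subsequence along which $v_\lambda$ converges locally uniformly to some $w\in\mathcal W$. By~\eqref{eq:major}, $v_\lambda(\cdot,1)\to w(\cdot,1)$ in $L^1\cap L^\infty$, and $M(w)=M$.

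\textit{Step 2. The space $\mathcal W$ is one-dimensional}.
If $w\in\mathcal W$ is nonnegative, the proof of Theorem~\ref{thm:main}(a) gives $w(\cdot,t)\approx\PP_{t-s}w(\cdot,s)$ for $0<s<t$, with uniform constants. Letting $s\to0$, we find
\begin{equation}\label{eq:twosided}
w(\cdot,t)\approx M(w)P_t .
\end{equation}
Apply Step~1 to a nonzero integrable perturbation of one sign, and divide by its integral. This produces $\Gamma\in\mathcal W$ with $\Gamma\ge0$ and $M(\Gamma)=1$, so that $\Gamma(\cdot,t)\approx P_t$.

For any $w\in\mathcal W$, the number $a=\inf w/\Gamma$ is finite, and $w-a\Gamma\ge0$. If $M(w-a\Gamma)$ were positive, \eqref{eq:twosided} would give $w-a\Gamma\ge c\Gamma$, contrary to the definition of $a$. Hence $w=a\Gamma=M(w)\Gamma$.

In particular, $\lambda^n\Gamma(\lambda x,\lambda t)=\Gamma(x,t)$, so $\Gamma=t^{-n}G(x/t)$. A function of this form lies in $\mathcal W$ exactly when $G$ is a continuous solution of the stated equation with $|G|\les P_1$. This proves the assertions about $G$. By Step~1, $v_\lambda(\cdot,1)\to MG$ in $L^1\cap L^\infty$. Undoing the scaling gives the asymptotic formula.
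\end{proof}

The last proof recovers a strong initial trace from a weak one. For inviscid conservation laws, results of this type go back to Vasseur~\cite{Vasseur}. Here the dissipation gives a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
\textit{Step 1. Weak-$*$ continuity of the semigroup}.
Suppose that $u_{0,j}\to w_0$ weakly-$*$. We claim that $S_tu_{0,j}\to S_tw_0$ locally uniformly for $t>0$. By Theorem~\ref{thm:main}(d), this holds whenever the data converge in $L^1_{\rm loc}$.

In general, by Proposition~\ref{pro:reg}, every subsequence of the solutions has a further subsequence converging locally uniformly for $t>0$. Call the limit $w(t)$. The case just treated gives $w(t+s)=S_tw(s)$ for $s>0$. The difference of a solution and a constant in $I$ solves~\eqref{eq:cont}. Hence~\eqref{eq:avg0}, Proposition~\ref{pro:reg} and Fatou's lemma give
\[
\norm{\PP_r(w(t)-w_0)}_{L^\infty}\les t/r,\qquad\int_0^1\mathcal D(w(t))\,dt<\infty.
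\]
Let $\norm\cdot$ be the norm of $L^2(P_1\,dx)$. By Jensen's inequality and $P_r(z)\le c_nr|z|^{-n-1}$, we have $\norm{w(t)-\PP_rw(t)}^2\les r\mathcal D(w(t))$. Therefore
\[
\norm{w(t)-w_0}\les\big(r\mathcal D(w(t))\big)^{1/2}+t/r+\norm{\PP_rw_0-w_0}.
\]
Choose $t_i\to0$ with $t_i\mathcal D(w(t_i))\to0$, and let $r_i=t_i^{1/2}(1+\mathcal D(w(t_i)))^{-1/2}$. All three terms tend to zero, so $w(t_i)\to w_0$ in $L^1_{\rm loc}$. Then $w(t)=\lim_iS_tw(t_i)=S_tw_0$, which proves the claim.

\textit{Step 2. Rescaling}.
We have $u(\lambda\,\cdot,\lambda t)=S_t[u_0(\lambda\,\cdot)]$. If $u_0(\lambda\,\cdot)\to\us_0$ weakly-$*$, then $\us_0$ is invariant under dilations, and Step~1 gives $u(\lambda\,\cdot,\lambda)\to U$ locally uniformly.

Conversely, suppose that $u(\lambda\,\cdot,\lambda)\to V$ locally uniformly. By Step~1, each weak-$*$ limit point $w_0$ of $u_0(\lambda\,\cdot)$ satisfies $S_tw_0=V(\cdot/t)$ for all $t>0$. Letting $t\to0$ shows that $w_0$ is determined by $V$. So there is only one limit point, and $u_0(\lambda\,\cdot)$ converges.
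\end{proof}

\end{document}
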